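# The First Nijenhuis Condition for Killing Tensors on Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schöbel proved that every integrable Killing tensor on $S^3$ has a diagonalisable algebraic curvature tensor, and conjectured the same for $S^n$. We solve the first of the Nijenhuis integrability conditions on its own, on every sphere. Its solutions are diagonal up to Weyl tensors on mutually orthogonal four-dimensional subspaces, and they form a variety with $\lfloor (n+1)/4\rfloor+1$ irreducible components. It follows that an algebraic curvature tensor is diagonalisable if and only if its curvature form has wedge square zero and its cube satisfies the Bianchi identity. Schöbel's conjecture is a special case.

## 1 Introduction

### 1.1 The problem

Orthogonal separation of variables in the Hamilton–Jacobi equation is governed by *integrable* Killing tensors, those whose eigenvectors can be chosen as coordinate vectors on a dense open set. In terms of the Nijenhuis torsion $N$ of a Killing tensor $K$, integrability is expressed by the three *Nijenhuis conditions* [7, 8]
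$$N^\delta{}_{[\beta\gamma}\,g_{\alpha]\delta}=0,\qquad N^\delta{}_{[\beta\gamma}K_{\alpha]\delta}=0,\qquad N^\delta{}_{[\beta\gamma}(K^2)_{\alpha]\delta}=0 .$$

Let $S^n$ be the unit sphere in a Euclidean space $(V,g)$. The formula $K_x(u,v)=R(x,u,x,v)$ identifies Killing tensors on $S^n$ with algebraic curvature tensors $R$ on $V$ [6]. We view $R$ both as a symmetric operator on $\Lambda^2V$ and as a skew matrix $\Omega$ of $2$-forms, the *curvature form*. By the Main Theorem of [8], $K$ is integrable if and only if
$$\Omega\wedge\Omega=0, \tag{1.1}$$
$$\sum_{j,k}R(e_j,x,e_k,x)\,(\Omega x)_j\wedge(\Omega x)_k=0\quad\text{for all }x\in V, \tag{1.2}$$
where the $e_j$ form an orthonormal basis. Equation (1.1) by itself is the first Nijenhuis condition.

We call $R$ *diagonalisable* if there is an orthonormal basis for which all $e_i\wedge e_j$ are eigenvectors of $R$. In Riemannian geometry such tensors are called *pure* [4]. They all satisfy (1.1), but for $n\ge3$ most of them violate (1.2). So integrability is a stronger hypothesis than a diagonalisation theorem should need.

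**Problem.** Solve the first Nijenhuis condition on $S^n$, and find exactly what must be added to it to obtain diagonalisability.

### 1.2 Prior results

For $n=3$, Schöbel proved that integrability implies diagonalisability [9, Theorem 1.13]. He conjectured the same for all $n$ [9, Section 1.4]. His proof uses the splitting of the Weyl tensor $W$ into its self-dual and anti-self-dual parts $W^\pm$, which exists only for $\dim V=4$. It also gives a diagonalisability criterion in that dimension. We will use the following special case of [9, Proposition 3.2]:

$(\ast)$ *A Weyl tensor in dimension four satisfies (1.1) if and only if $|W^+|=|W^-|$.*

An integrable Killing tensor with simple eigenvalues belongs to a Stäckel system [1]. For such tensors the conjecture can be deduced from the classification of separation coordinates by Kalnins and Miller [3]; see also Schöbel and Veselov [11]. The third Nijenhuis condition follows from the first two on any manifold [10].

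A solution of (1.1) alone need not come from separation coordinates, so that classification does not apply to it. To our knowledge, (1.1) has not been solved for any $n\ge4$.

### 1.3 Method and results

**Theorem 1.1 (solution of the first condition).** *A Killing tensor on $S^n$ satisfies the first Nijenhuis condition if and only if there are an orthogonal decomposition $V=\bigoplus_\alpha V_\alpha$ into subspaces of dimension one or four and constants $\kappa_{\alpha\beta}$ such that*
$$R|_{V_\alpha\wedge V_\beta}=\kappa_{\alpha\beta}\,\mathrm{Id}\quad(\alpha\ne\beta),\qquad R|_{\Lambda^2V_\alpha}=\kappa_{\alpha\alpha}\,\mathrm{Id}+W_\alpha\quad(\dim V_\alpha=4), \tag{1.3}$$
*where $W_\alpha$ is a Weyl tensor on $V_\alpha$ with $|W_\alpha^+|=|W_\alpha^-|$. The decomposition can be chosen so that $\det W^+_\alpha\ne\det W_\alpha^-$ on each four-dimensional summand.*

For example, the first condition alone implies diagonalisability whenever the Ricci tensor of $R$ has no eigenvalue of multiplicity four or more. In general, the four-dimensional summands are detected by a single $4$-form.

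**Theorem 1.2 (diagonalisability criterion).** *An algebraic curvature tensor $R$ on a Euclidean space of any dimension is diagonalisable if and only if $\Omega\wedge\Omega=0$ and the operator $R^3$ satisfies the Bianchi identity.*

Given (1.1), the Bianchi identity for $R^3$ is just the complete contraction of (1.2) in the variable $x$. In particular, Schöbel's conjecture holds.

**Corollary 1.3 (integrable Killing tensors).** *A Killing tensor on $S^n$ is integrable if and only if $R$ is diagonal in some orthonormal basis and its entries $\kappa_{ij}=R(e_i,e_j,e_i,e_j)$ satisfy*
$$\det\begin{pmatrix}1&\kappa_{ij}+\kappa_{kl}&\kappa_{ij}\kappa_{kl}\\ 1&\kappa_{ik}+\kappa_{jl}&\kappa_{ik}\kappa_{jl}\\ 1&\kappa_{il}+\kappa_{jk}&\kappa_{il}\kappa_{jk}\end{pmatrix}=0\qquad\text{for all distinct }i,j,k,l.$$

**Theorem 1.4 (the variety of solutions).** *For $n\ge2$, the real algebraic cone of Killing tensors on $S^n$ satisfying the first Nijenhuis condition has exactly one irreducible component $\mathcal N_k$ for each integer $0\le k\le (n+1)/4$, and*
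$$\dim\mathcal N_k=\binom{n+1}2+\binom{n+1-3k}2+4k .$$
*The component $\mathcal N_0$ is the set of diagonalisable tensors.*

To split $V$, we look for non-scalar symmetric endomorphisms whose action on $\Lambda^2V$ commutes with $R$. We construct a self-adjoint operator $L$ on symmetric endomorphisms, quadratic in $R$, whose values have this commutation property up to a cubic obstruction $\Psi$. The obstruction is a symmetric matrix of $4$-forms. The main step is to show that its coefficient matrices commute with $R$ as well. If they are all scalar and $\Psi\ne0$, then the dimension must be four.

### 1.4 Generalisations

The proof uses the definiteness of $g$, both in the spectral theorem and in a sum of squares argument. We make no claim for indefinite or complex $V$, and hence none for hyperbolic space. All our descriptions of varieties are set-theoretic.

### 1.5 Structure of the article

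Section 2 collects properties of algebraic curvature tensors. Section 3 introduces $L$ and $\Psi$, and Section 4 contains the main step. Theorem 1.1 is proved in Section 5 and the remaining results in Section 6.

## 2 Properties of algebraic curvature tensors

### 2.1 Notation

Fix an orthonormal basis $e_a$ with dual basis $\theta^a$. The indices $a,b,\dots,s$ stand for basis vectors and are summed when repeated. The letters $u,v,x,y,z$ denote arbitrary vectors and are never summed.

We omit wedge signs and write $\iota_x$ for the interior product. The symbol $\theta=\theta^ae_a$ may be inserted into tensors, the factors being multiplied in the order of the slots. Thus a $3$-form $\varphi$ equals $\frac16\varphi(\theta,\theta,\theta)$. For matrices of forms we put $\langle X,Y\rangle=X_{ab}Y_{ab}$, and likewise for vectors. Squared norms of tensors are sums over all index values.

Operators on $\Lambda^2V$ are identified with $4$-tensors, so that $(PQ)_{abcd}=\frac12P_{abpq}Q_{pqcd}$. In particular, $4$-forms are symmetric operators. A symmetric operator $P$ satisfies the Bianchi identity if and only if $P(\theta,\theta,\theta,\theta)=0$, that is, if and only if it is orthogonal to all $4$-forms.

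Put $S=R^2$ and define the matrices
$$M(u,v)_{ab}=R(a,u,b,v),\qquad A(u,v)_{ab}=R(a,b,u,v),\qquad M_x=M(x,\theta),\qquad B_x=A(x,\theta).$$
Then $M(u,v)^t=M(v,u)$ and $B_x=\iota_x\Omega$. The Bianchi identity gives
$$A(u,v)=M(u,v)-M(v,u),\qquad \Omega=\tfrac12A(\theta,\theta)=M(\theta,\theta),\qquad \Omega\theta=0,$$
and hence
$$\langle M(u,v),A(x,y)\rangle=S(u,v,x,y). \tag{2.1}$$

### 2.2 Reformulation of the first condition

The form (1.1) is due to Schöbel [8]. Since we use it separately from (1.2), we include a proof of the equivalence.

**Lemma 2.1.** *The first Nijenhuis condition is equivalent to $\Omega^2=0$.*

*Proof.* As $K$ is symmetric, the condition says that the antisymmetrisation of $(\nabla_uK)(v,Kz)$ vanishes. At $x\in S^n$ we have $(\nabla_uK)(v,z)=R(u,v,x,z)+R(x,v,u,z)$, so
$$(\nabla_uK)(v,z)-(\nabla_vK)(u,z)=3R(u,v,x,z).$$
The condition is therefore that $\langle B_xx,\Omega x\rangle=-\frac12\iota_x(\Omega^2)_{xx}$ vanishes on $x^\perp$. This form is annihilated by $\iota_x$, so it then vanishes on $V$. Polarising gives $\iota_a(\Omega^2)_{xx}+2\iota_x(\Omega^2)_{ax}=0$. Multiplying by $\theta^a$ and using $\theta^a(\Omega^2)_{ax}=0$, we get $6(\Omega^2)_{xx}=0$. Since $\Omega^2$ is symmetric, it vanishes. The converse is clear. ∎

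### 2.3 Compatible tensors

A symmetric matrix $h$ acts on $\Lambda^2V$ by $\hat h(u\wedge v)=hu\wedge v+u\wedge hv$. Define $3$-forms
$$\delta_yh=\Omega_{ay}h_{ab}\theta^b .$$
Following Mantica and Molinari [5], we call $h$ *compatible* with $R$ if $\delta_yh=0$ for all $y$.

To an operator $D$ on $\Lambda^2V$ we attach the $3$-forms $D^\flat_y=\frac12D(y,\theta,\theta,\theta)$. Thus $D^\flat_y(i,j,k)$ is the cyclic sum of $D(y,i,j,k)$ over $i,j,k$. If $D$ is skew-adjoint, then
$$\theta^aD_a^\flat=0,\qquad 2D(a,i,j,k)=D^\flat_a(i,j,k)-D^\flat_i(a,j,k). \tag{2.2}$$
By the second formula, $D\mapsto D^\flat$ preserves inner products of skew-adjoint operators up to a factor $3$. The Bianchi identity gives
$$[R,\hat h]^\flat_y=2\delta_yh. \tag{2.3}$$
So $h$ is compatible if and only if $\hat h$ commutes with $R$.

The next lemma is the algebraic form of a theorem of Derdziński and Shen [2, 5].

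**Lemma 2.2.** *If $h$ is compatible and has eigenspaces $V_\alpha$, then $R$ preserves each $V_\alpha\wedge V_\beta$.*

*Proof.* Take an eigenbasis with eigenvalues $\lambda_i$. If $R_{ijkl}\ne0$, then $\lambda_i+\lambda_j=\lambda_k+\lambda_l$. By the Bianchi identity, $R_{iklj}$ or $R_{iljk}$ is also non-zero, which gives a second equation of this kind. Together they show that $(\lambda_k,\lambda_l)$ is a permutation of $(\lambda_i,\lambda_j)$. ∎

**Lemma 2.3.** *Suppose that $\Omega^2=0$. Then:*

1. *$S$ satisfies the Bianchi identity.*
2. *The Ricci tensor of $R$ is compatible.*
3. *For every $4$-form $\varphi$ and every symmetric $h$, the tensors $[R,\varphi]^\flat$ and $\delta h$ are orthogonal.*

*Proof.* The first claim is $\langle\Omega,\Omega\rangle=-\operatorname{tr}\Omega^2=0$. The second follows from
$$0=\iota_a(\Omega_{am}\Omega_{my})=\delta_y\mathrm{Ric}-\tfrac12\langle\Omega,B_y\rangle=\delta_y\mathrm{Ric}-\tfrac14\iota_y\langle\Omega,\Omega\rangle .$$
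For the third, note that
$$\operatorname{tr}\big([R,\varphi][R,\hat h]\big)=\operatorname{tr}\big(\varphi\,(2R\hat hR-S\hat h-\hat hS)\big).$$
The operator $S\hat h+\hat hS$ satisfies the Bianchi identity because $S$ does. So does $R\hat hR$, because $(R\hat hR)(\theta,\theta,\theta,\theta)=-4\langle h,\Omega^2\rangle$. Hence the trace vanishes, and (2.2) and (2.3) finish the proof. ∎

## 3 The obstruction tensor

Throughout this section we assume $\Omega^2=0$.

### 3.1 Quadratic identities

Applying $\iota_y$ to $\Omega^2=0$ gives $B_y\Omega=-\Omega B_y$, so the matrix $B_y\Omega$ is skew. Applying $\iota_q$ to $(\Omega^2x)_p=0$ gives a matrix identity in $p,q$, which we record together with its transpose:
$$\Omega M_x=-M(\Omega x,\theta),\qquad M_x^t\,\Omega=M(\theta,\Omega x). \tag{3.1}$$
Applying $\iota_p\iota_q$ to $\langle\Omega x,\Omega y\rangle=0$ gives
$$M_x^tM_y+M_y^tM_x=A(\Omega x,y)+A(\Omega y,x). \tag{3.2}$$

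Let $\Omega'$ be the curvature form of the algebraic curvature tensor $S$, and let $B'_x=\iota_x\Omega'$.

**Definition 3.1.** The *obstruction tensor* is the matrix of $4$-forms $\Psi=\Omega\Omega'$. We put $\omega=\frac14\operatorname{tr}\Psi$.

**Lemma 3.2.** *We have $\Psi_{xy}=-\frac12\operatorname{tr}(\Omega B_xB_y)$. The matrix $\Psi$ is symmetric and satisfies $\Psi\theta=0$ and $\Omega\Psi=0$. If $\mathrm{Ric}=0$, then $\iota_a\Psi_{ay}=\iota_y\omega$.*

*Proof.* Pair the first identity in (3.1) with $B_y$ and use (2.1). This gives
$$-\operatorname{tr}(\Omega M_xB_y)=-S(\Omega x,\theta,y,\theta)=-\langle\Omega x,\Omega'y\rangle=\Psi_{xy}.$$
Since $B_y\Omega$ is skew, we may replace $M_x$ by its skew part $\frac12B_x$. Transposing the product $\Omega B_xB_y$ produces three signs from skewness and one from exchanging two $1$-forms. Hence $\Psi$ is symmetric. The next two claims follow from $\Omega'\theta=0$ and $\Omega^2=0$.

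If $\mathrm{Ric}=0$, then $\iota_a\Psi_{ay}=\Omega_{am}S(m,y,a,\theta)=-\frac12\langle\Omega,B'_y\rangle$. On the other hand, $\iota_y\operatorname{tr}\Psi=-\langle B_y,\Omega'\rangle-\langle\Omega,B_y'\rangle$, and both pairings equal $R^3(y,\theta,\theta,\theta)$. ∎

Interior products of $\theta^b\Psi_{by}=0$ give
$$\theta^b\iota_x\Psi_{by}=\Psi_{xy},\qquad \theta^b\iota_z\iota_x\Psi_{by}=\iota_x\Psi_{zy}-\iota_z\Psi_{xy}. \tag{3.3}$$

### 3.2 The cubic identity

Let $(\mathring Rh)_{ab}=R_{apbq}h_{pq}$, and define $\mathring S$ in the same way. These are self-adjoint operators on symmetric matrices, and so is
$$L=\mathring R^2+\mathring S .$$
The reason for this choice is that, for diagonal $R$, all values of $L$ are diagonal matrices.

**Proposition 3.3.** *For every symmetric $h$,*
$$3\,\delta_y(Lh)=h_{ab}\,(4\iota_a\Psi_{by}-\iota_y\Psi_{ab}). \tag{3.4}$$

*Proof.* It suffices to take $h=x\otimes x$. With $J=M(x,x)$ we then have
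$$\delta_y(Lh)=\langle M(\Omega y,\theta),J\rangle-\langle\Omega y,B'_xx\rangle . \tag{3.5}$$
Apply $\iota_z$ to (3.2) and pair with $\Omega$:
$$-\operatorname{tr}\big(M(z,x)M_y\Omega\big)-\operatorname{tr}\big(M(z,y)M_x\Omega\big)=\langle B_zx,\Omega'y\rangle+\langle B_zy,\Omega'x\rangle .$$
Take this identity for the triple $(x,y,x)$ in place of $(x,y,z)$, and subtract half of it for the triple $(x,x,y)$. The result is
$$-\operatorname{tr}(JM_y\Omega)-\operatorname{tr}\big(A(x,y)M_x\Omega\big)=\langle B_xx,\Omega'y\rangle+\langle B_xy-B_yx,\Omega'x\rangle . \tag{3.6}$$
By (3.1), $M_y\Omega=M(\theta,\Omega y)+B_y\Omega$. Put $\rho=\operatorname{tr}(A(x,y)B_x\Omega)$. Using that $B_y\Omega$ is skew, together with (2.1) and the Bianchi identity for $S$, we find
$$\operatorname{tr}(JM_y\Omega)=\langle M(\Omega y,\theta),J\rangle,$$
$$\operatorname{tr}\big(A(x,y)M_x\Omega\big)=\rho+S(\Omega x,\theta,x,y)=\rho+\langle\Omega x,B'_xy-B'_yx\rangle .$$
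Substitute these into (3.6), and the outcome into (3.5):
$$\begin{aligned}\delta_y(Lh)&=-\rho+\iota_y\langle\Omega x,\Omega'x\rangle-\iota_x\langle\Omega x,\Omega'y\rangle-\iota_x\langle\Omega y,\Omega'x\rangle\\&=-\rho-\iota_y\Psi_{xx}+2\iota_x\Psi_{xy}.\end{aligned}$$
To find $\rho$, put $\tau=\operatorname{tr}(B_xB_xB_y)$. Since $\iota_yB_x=A(x,y)$, Lemma 3.2 gives
$$-2\iota_y\Psi_{xx}=\tau+2\rho,\qquad -2\iota_x\Psi_{xy}=\tau-\rho .$$
Thus $3\rho=2\iota_x\Psi_{xy}-2\iota_y\Psi_{xx}$, and (3.4) follows. ∎

## 4 Compatibility of the obstruction tensor

Throughout this section we assume $\Omega^2=0$ and $\mathrm{Ric}=0$. Write $\Psi=\sum_\mu h^\mu\varphi^\mu$ with symmetric matrices $h^\mu$ and linearly independent $4$-forms $\varphi^\mu$.

**Proposition 4.1.** *Every $h^\mu$ is compatible with $R$.*

We may assume $\dim V\ge4$, since otherwise $\Psi=0$. The claim is that the tensor
$$Z(d;p,q,r\,|\,i,j,k,l)=\sum_\mu(\delta_dh^\mu)(p,q,r)\,\varphi^\mu(i,j,k,l)$$
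vanishes. We first derive relations between $\Psi$ and $R$ from the self-adjointness of $L$. We then use them to compute $|Z|^2$ in two ways.

### 4.1 The symmetry relation

Let $\sigma_y$ be the symmetric part of the matrix with entries $\Omega_{ay}\theta^b$, so that $\delta_yh=\langle h,\sigma_y\rangle$. Put $T_y=L\sigma_y$. Then (3.4) reads
$$3(T_y)_{ab}=2\iota_a\Psi_{by}+2\iota_b\Psi_{ay}-\iota_y\Psi_{ab}. \tag{4.1}$$
Since $L$ is self-adjoint,
$$\langle T_y(i,j,k),\sigma_z(p,q,r)\rangle=\langle \sigma_y(i,j,k),T_z(p,q,r)\rangle . \tag{4.2}$$

**Lemma 4.2.** *We have $\Omega_{ax}\,\iota_a\Psi_{yz}=4\,\Omega_{ax}\,\iota_z\Psi_{ay}$.*

*Proof.* From $\Omega^2=0$ we get $\Omega_{ax}\sigma_a=0$, hence $\Omega_{ax}T_a=0$. By (4.1) this means
$$\Omega_{ax}\iota_a\Psi_{yz}=2\Omega_{ax}(\iota_y\Psi_{az}+\iota_z\Psi_{ay}). \tag{4.3}$$
It remains to show that $\varepsilon(x,y,z)=\Omega_{ax}(\iota_y\Psi_{az}-\iota_z\Psi_{ay})$ vanishes. By (4.1), (3.3) and (4.3),
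$$3\langle\sigma_x,\iota_zT_y\rangle=\Omega_{ax}\big(2\iota_a\Psi_{yz}-7\iota_z\Psi_{ay}-\iota_y\Psi_{az}\big)=3\varepsilon(x,y,z).$$
Also $\theta^b(T_x)_{ab}=3\Psi_{ax}$, so $\Omega\Psi=0$ implies $\langle T_x,\sigma_y\rangle=0$. Applying $\iota_z$ and using (4.2), we obtain
$$\varepsilon(y,x,z)=\langle\iota_zT_x,\sigma_y\rangle=\langle T_x,\iota_z\sigma_y\rangle=\langle\sigma_x,\iota_zT_y\rangle=\varepsilon(x,y,z).$$
Thus $\varepsilon$ is symmetric in its first two arguments and skew in its last two, so it is zero. ∎

### 4.2 The commutator tensor

Regard each entry $\Psi_{ab}$ as an operator on $\Lambda^2V$, and define $3$-forms
$$C_{abc}=[R,\Psi_{ab}]^\flat_c .$$

**Lemma 4.3.** *We have $\theta^cC_{abc}=0$, $\ \theta^aC_{abc}=0$ and $C_{aba}=0$.*

*Proof.* The first claim is (2.2). For the others, let $\mathcal P=\Omega_{ap}\iota_p\iota_a$. For any form $\psi$,
$$(\iota_c\mathcal P-\mathcal P\iota_c)\psi=(B_c)_{ap}\iota_p\iota_a\psi,\qquad \mathcal P(\theta^a\psi)=\theta^a\mathcal P\psi+2\Omega_{ap}\iota_p\psi .$$
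For a $4$-form $\varphi$ we have $2(R\varphi)^\flat_c=(\iota_c\mathcal P-\mathcal P\iota_c)\varphi$ and $2(\varphi R)^\flat_c=\mathcal P\iota_c\varphi$. Hence
$$2C_{abc}=\iota_c\mathcal P\Psi_{ab}-2\mathcal P\iota_c\Psi_{ab}.$$
Contracting $x$ with $z$ in Lemma 4.2 gives the first identity below. Setting $x=e_p$, applying $\iota_p$ and using $\mathrm{Ric}=0$ gives the second:
$$\Omega_{ap}\iota_p\Psi_{ab}=0,\qquad \mathcal P\Psi_{bc}=4\Omega_{ap}\iota_p\iota_c\Psi_{ab}. \tag{4.4}$$
The first implies $\theta^a\mathcal P\Psi_{ab}=0$, so $\theta^a\iota_c\mathcal P\Psi_{ab}=\mathcal P\Psi_{bc}$. The second, with (3.3), implies $\theta^a\mathcal P\iota_c\Psi_{ab}=\frac12\mathcal P\Psi_{bc}$. Therefore $\theta^aC_{abc}=0$.

Finally, apply $\iota_c$ to the second identity in (4.4) and use the Bianchi identity:
$$\iota_c\mathcal P\Psi_{bc}=4R(a,p,c,\theta)\,\iota_p\iota_c\Psi_{ab}=2(B_a)_{cp}\,\iota_p\iota_c\Psi_{ab}=2(\iota_a\mathcal P-\mathcal P\iota_a)\Psi_{ab}.$$
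This says that $C_{aba}=0$. ∎

As a $6$-tensor, $C$ is annihilated by antisymmetrisation over any four slots. The only case not immediate from the lemma and the symmetry in $a,b$ is $\theta^c\theta^a\iota_xC_{abc}=\theta^cC_{xbc}=0$. So $C$ lies in the Schur–Weyl components whose Young diagrams have at most three rows.

A tensor which restricts to zero on every three-dimensional subspace lies in the remaining components. It is therefore orthogonal to $C$. We write $\equiv$ for equality modulo such tensors.

Define the $3$-forms
$$G(u,v,y)=R(p,u,q,v)\,\iota_q\Psi_{py},\qquad F(u,v,y)=R(p,u,v,y)\,\iota_p\omega .$$

**Lemma 4.4.** *We have*
$$G(x,y,x)\equiv-\tfrac14C_{xxy},\qquad G(x,x,y)+F(x,x,y)\equiv\tfrac1{12}\big(5C_{xxy}-8C_{xyx}\big).$$

*Proof.* Let $H_{ab}$ be the operator product $R\Psi_{ab}$. By (4.2), the expression
$$\mathcal E=3\,\langle T_y(c,u,v),\sigma_z(c,u',v')\rangle$$
is symmetric under $(y,u,v)\leftrightarrow(z,u',v')$. Expanding it with (4.1) and $\iota_a\Psi_{ay}=\iota_y\omega$ gives
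$$\begin{aligned}\mathcal E={}&\big[\,2H_{v'y}(z,u',u,v)-2G(z,u',y)(v',u,v)+G(z,u',v')(y,u,v)\,\big]\\&-\big[\,u'\leftrightarrow v'\,\big]+3F(z,u',v')(y,u,v).\end{aligned}$$

Now restrict all free arguments to an oriented three-dimensional subspace. In the rest of this proof the index $l$ runs over an orthonormal basis of that subspace. We identify $3$-forms on it with numbers and bivectors with cross products, writing $H_{xy}(u\times v,u'\times v')$ for $H_{xy}(u,v,u',v')$. The definition of $C$ and the second identity in (3.3) become, respectively,
$$\begin{gathered}H_{xy}(\xi,\chi)-H_{xy}(\chi,\xi)=-\tfrac12C_{x,y,\xi\times\chi},\\ H_{xl}(u\times v,e_l)=G(v,u,x)-G(u,v,x).\end{gathered} \tag{4.5}$$
Put $\chi=u\times v$ and $\xi=u'\times v'$. The identity
$$(z\times u')\otimes v'-(z\times v')\otimes u'=\langle\xi,z\rangle\,e_l\otimes e_l-\xi\otimes z$$
turns the formula for $\mathcal E$ into
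$$\mathcal E=-2H_{yz}(\xi,\chi)-2G(z,\chi\times\xi,y)+\langle\xi,z\rangle\,\mathcal A(y,\chi)+\langle\chi,y\rangle\,\mathcal B(z,\xi),$$
where
$$\mathcal A(y,\chi)=2H_{ly}(e_l,\chi),\qquad \mathcal B(z,u'\times v')=G(z,u',v')-G(z,v',u')+3F(z,u',v').$$
With $\mathcal D=\mathcal A-\mathcal B$, the symmetry of $\mathcal E$ reads
$$C_{y,z,\xi\times\chi}+2G(z,\xi\times\chi,y)+2G(y,\xi\times\chi,z)=\langle\chi,y\rangle\,\mathcal D(z,\xi)-\langle\xi,z\rangle\,\mathcal D(y,\chi).$$
The left side is symmetric in $y,z$. Antisymmetrising in $y,z$ and contracting $z$ with $\xi$ gives $3\mathcal D(y,\chi)=\langle\chi,y\rangle\operatorname{tr}\mathcal D$. So the right side vanishes, which proves the first claim.

It also follows that $\mathcal A(x,x\times y)=\mathcal B(x,x\times y)$. By (4.5), this is
$$2G(y,x,x)-2G(x,y,x)+C_{xxy}-C_{xyx}=G(x,x,y)-G(x,y,x)+3F(x,x,y).$$
Substitute the first claim and its polarisation $G(y,x,x)+G(x,x,y)=-\frac12C_{xyx}$. This gives the second claim. ∎

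Denote the full contraction of two $3$-forms by a dot, and put
$$\gamma_1=C_{abc}\cdot C_{abc},\qquad \gamma_2=C_{abc}\cdot C_{acb}.$$
Pairing Lemma 4.4 with $C$ gives
$$G(a,c,b)\cdot C_{abc}=-\tfrac14\gamma_1,\qquad \big(G(a,b,c)+F(a,b,c)\big)\cdot C_{abc}=\tfrac1{12}(5\gamma_1-8\gamma_2). \tag{4.6}$$

### 4.3 The symmetries of $Z$

We need two traces of $Z$:
$$t(p,q,r\,|\,a,b,c)=Z(d;p,q,r\,|\,a,b,c,d),\qquad Y_{def}(p,a,b)=Z(d;e,c,f\,|\,c,p,a,b).$$

**Lemma 4.5.**

1. *The tensor $t$ is symmetric under exchange of its two triples, and $\theta^fY_{def}=0$.*
2. $Z(d;p,q,r\,|\,a,b,c,e)\,Z(d;a,b,c\,|\,p,q,r,e)=\frac14|Z|^2$.
3. $Z(d;e,c,f\,|\,a,b,i,j)\,R_{cpab}\,\Psi_{de}(f,p,i,j)=-\frac1{36}|Z|^2$.

*Proof.* Take two further copies $\eta,\zeta$ of $\theta$, with all coordinates anticommuting. Call a vector *odd* if its coordinates are odd elements of the resulting exterior algebra. On odd vectors, symmetric slots of a tensor become skew and skew slots become symmetric.

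Write $\Psi(a,b;\dots)=\Psi_{ab}(\dots)$ and $w(v,u)=R(m,v,u,u)\,e_m$, and put
$$\mathcal Z=\Psi\big(w(\zeta,\eta),\eta;\theta,\theta,\theta,\theta\big)=\tfrac13Z(\zeta;\eta,\eta,\eta\,|\,\theta,\theta,\theta,\theta).$$
Let $\partial_{\eta\to\theta}=\theta^a\,\partial/\partial\eta^a$ be the derivation replacing $\eta$ by $\theta$, and similarly for the other pairs. The operators $\partial_{\eta\to\theta}$ and $\partial_{\theta\to\eta}$ generate $\mathfrak{sl}_2$. They are mutually adjoint for the inner product in which monomials are orthonormal.

By $\Psi\theta=0$, $\Omega\Psi=0$ and Lemma 4.2,
$$\langle\Psi,\iota_z\iota_y\sigma_x\rangle=(B_z)_{ax}\Psi_{ay}-(B_y)_{ax}\Psi_{az}=\Omega_{ax}(\iota_y\Psi_{az}-\iota_z\Psi_{ay})=0 .$$
This says that $\partial_{\eta\to\theta}\mathcal Z=0$. So $\mathcal Z$ is a highest weight vector of weight $4-3=1$.

*Part 1.* The trace over an $\eta$-slot and a $\theta$-slot commutes with $\partial_{\eta\to\theta}$, which gives $\theta^fY_{def}=0$. The trace over the $\zeta$-slot and a $\theta$-slot commutes with $\partial_{\eta\to\theta}$ up to the trace over the $\zeta$-slot and an $\eta$-slot. The latter vanishes on $\mathcal Z$, because $\iota_a\delta_ah=0$ when $\mathrm{Ric}=0$. Hence $t(\eta,\eta,\eta\,|\,\theta,\theta,\theta)$ is a highest weight vector of weight $0$. It is therefore invariant under $(\theta,\eta)\mapsto(\eta,-\theta)$, which is the asserted symmetry.

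*Part 2.* On a highest weight vector of weight $1$, the same substitution acts as $\partial_{\theta\to\eta}$. Thus
$$\Psi\big(w(\zeta,\theta),\theta;\eta,\eta,\eta,\eta\big)=-\partial_{\theta\to\eta}\mathcal Z .$$
Applying $\partial_{\eta\to\theta}$ gives
$$\Psi\big(w(\zeta,\theta),\theta;\theta,\eta,\eta,\eta\big)=-\tfrac14\mathcal Z. \tag{4.7}$$
Moving three $\eta$'s past three $\theta$'s changes the sign. So (4.7) says that the antisymmetrisation of $Z(d;a,b,c\,|\,p,q,r,e)$ in $a,b,c,e$ is $\frac14Z(d;p,q,r\,|\,a,b,c,e)$. This proves part 2.

*Part 3.* The Bianchi identity gives $\partial_{\zeta\to\eta}\mathcal Z=0$. Taking the commutator with $\partial_{\eta\to\theta}$, we get $\partial_{\zeta\to\theta}\mathcal Z=0$. With $w_0=w(\theta,\eta)$, this is $\Psi(w_0,\eta;\theta,\theta,\theta,\theta)=0$. Applying $\partial_{\theta\to\zeta}$ gives
$$\Psi(w_0,\eta;\zeta,\theta,\theta,\theta)=-\tfrac14\mathcal Z. \tag{4.8}$$
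Regard $L$ as a $4$-tensor, symmetric in each of two pairs of slots. For odd vectors $u,v,x,y$, identity (4.1) becomes
$$9L\big(w(v,u),u;x,y\big)=2\Psi(y,v;x,u,u,u)+2\Psi(v,x;y,u,u,u)-\Psi(x,y;v,u,u,u).$$
Apply this to both sides of $L(w(\zeta,\theta),\theta;w_0,\eta)=L(w_0,\eta;w(\zeta,\theta),\theta)$:
$$\begin{aligned}&2\Psi(\eta,\zeta;w_0,\theta,\theta,\theta)+2\Psi(\zeta,w_0;\eta,\theta,\theta,\theta)-\Psi(w_0,\eta;\zeta,\theta,\theta,\theta)\\&\qquad=-3\Psi\big(w(\zeta,\theta),\theta;\theta,\eta,\eta,\eta\big).\end{aligned}$$
By (4.7) and (4.8), the first two terms add up to $\frac12\mathcal Z$.

We now work modulo the image of $\partial_{\theta\to\eta}$, which is orthogonal to $\mathcal Z$. The Bianchi identity gives $\partial_{\theta\to\eta}w_0=0$ and $\partial_{\theta\to\eta}w(\eta,\theta)=-w_0$. The second term therefore lies in this image. Differentiating $\Psi(\eta,\zeta;w(\eta,\theta),\theta,\theta,\theta)$ shows that the first term is congruent to $-6\mathcal X$, where
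$$\mathcal X=\Psi\big(\zeta,\eta;\eta,w(\eta,\theta),\theta,\theta\big)=R_{cpab}\Psi_{de}(f,p,i,j)\,\zeta^d\eta^e\eta^c\eta^f\theta^a\theta^b\theta^i\theta^j .$$
So $\mathcal X$ is congruent to $-\frac1{12}\mathcal Z$. The coefficient tensor of $\mathcal Z$ is $\frac13Z$, and contracting with $Z$ proves part 3. ∎

### 4.4 Two formulas for the norm

**Lemma 4.6.** $|Z|^2=6\gamma_2+4|t|^2$.

*Proof.* Define matrices $Q^{\nu\mu}$ by
$$Q^{\nu\mu}_{de}=(\delta_dh^\mu)(p,q,r)\,\varphi^\nu(p,q,r,e)=6\,(R\varphi^\nu)(m,d,r,e)\,h^\mu_{mr}.$$
By (2.2),
$$Q^{\nu\mu}_{de}-Q^{\nu\mu}_{ed}=6\,[R,\varphi^\nu](m,d,r,e)\,h^\mu_{mr}=-3\,h^\mu_{mr}\,[R,\varphi^\nu]^\flat_m(r,d,e).$$
Consequently
$$\sum_{\mu,\nu}\big(Q^{\nu\mu}_{de}-Q^{\nu\mu}_{ed}\big)\big(Q^{\mu\nu}_{de}-Q^{\mu\nu}_{ed}\big)=9\,C_{ksm}(r,d,e)\,C_{mrk}(s,d,e)=3\gamma_2 .$$
For the last step we used $\theta^sC_{ksm}=0$ in the form
$$C_{krm}(s,d,e)=C_{ksm}(r,d,e)+C_{kdm}(s,r,e)+C_{kem}(s,d,r),$$
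contracted with $C_{mrk}(s,d,e)$.

On the other hand, parts 2 and 1 of Lemma 4.5 give
$$\sum_{\mu,\nu}Q^{\nu\mu}_{de}Q^{\mu\nu}_{de}=\tfrac14|Z|^2,\qquad \sum_{\mu,\nu}Q^{\nu\mu}_{de}Q^{\mu\nu}_{ed}=t(p,q,r\,|\,a,b,c)\,t(a,b,c\,|\,p,q,r)=|t|^2 .$$
Hence $\frac12|Z|^2-2|t|^2=3\gamma_2$. ∎

**Lemma 4.7.** $|Z|^2=8\gamma_2-2\gamma_1$.

*Proof.* Put
$$\Gamma=2\sum_\mu(\delta_dh^\mu)(e,c,f)\,(R\varphi^\mu)(c,p,i,j)\,\Psi_{de}(f,p,i,j),$$
and let $\Gamma'$ be the same sum with $\varphi^\mu R$ in place of $R\varphi^\mu$. Part 3 of Lemma 4.5 says that $\Gamma=-\frac1{36}|Z|^2$. In components,
$$(\delta_dh)(e,c,f)=R_{mdec}h_{mf}+R_{mdcf}h_{me}+R_{mdfe}h_{mc}. \tag{4.9}$$
Therefore
$$\Gamma-\Gamma'=\tfrac23\big(R_{mdec}C_{mfc}+R_{mdcf}C_{mec}+R_{mdfe}C_{mcc}\big)\cdot\iota_f\Psi_{de}.$$
The first and third terms vanish by Lemma 4.3. By (4.6),
$$\Gamma-\Gamma'=\tfrac23\,G(m,c,e)\cdot C_{mec}=-\tfrac16\gamma_1 .$$

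Regrouping the factors in $\Gamma'$ gives $\Gamma'=2Y_{def}(p,a,b)\,(\Psi_{de}R)(f,p,a,b)$. The symmetric part of the operator $\Psi_{de}R$ becomes a $4$-form when antisymmetrised in its last three slots. It does not contribute, because $\theta^fY_{def}=0$. The skew part is $-\frac12[R,\Psi_{de}]$, so $\Gamma'=-\frac13Y_{def}\cdot C_{def}$. By (4.9) and Lemma 3.2,
$$Y_{def}=G(d,f,e)-G(d,e,f)-F(d,e,f).$$
Now (4.6) gives $\Gamma'=\frac29(\gamma_1-\gamma_2)$. Hence $|Z|^2=-36\,\Gamma=6\gamma_1-8(\gamma_1-\gamma_2)$. ∎

*Proof of Proposition 4.1.* Comparing the two lemmas, we find
$$0=\gamma_1-\gamma_2+2|t|^2=\tfrac12\,(C_{abc}-C_{acb})\cdot(C_{abc}-C_{acb})+2|t|^2 .$$
So $C_{abc}$ is symmetric in $b,c$, and $\gamma_1=\gamma_2$. Since $F(a,b,c)$ is skew in $b,c$, it is orthogonal to $C$.

By (3.4), with $J=M(x,x)$,
$$4G(x,x,y)=3\delta_y(LJ)+\iota_y\langle J,\Psi\rangle .$$
The first term on the right is orthogonal to $C$ by part 3 of Lemma 2.3. The second is orthogonal to $C$ because $\theta^cC_{abc}=0$. The second equation in (4.6) now gives $0=5\gamma_1-8\gamma_2=-3\gamma_1$. By Lemma 4.7, $Z=0$. ∎

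## 5 Solution of the first integrability condition

### 5.1 Indecomposable solutions

**Proposition 5.1.** *Suppose that $\dim V\ge2$, that $\Omega^2=0$, and that all compatible matrices are scalar. Then $\dim V=4$ and $R=\kappa\,\mathrm{Id}+W$, where $W$ is a Weyl tensor with $|W^+|=|W^-|$ and $\det W^+\ne\det W^-$.*

*Proof.* By Lemma 2.3, the Ricci tensor is scalar. Subtracting $\kappa\,\mathrm{Id}$ from $R$ replaces $\Omega_{ab}$ by $\Omega_{ab}-\kappa\theta^a\theta^b$. This changes neither $\Omega^2$ nor the set of compatible matrices. So we may assume $\mathrm{Ric}=0$.

Suppose that $\Psi=0$. By Proposition 3.3, all values of $L$ are compatible, hence scalar. As $L$ is self-adjoint, $Lh=\lambda\,(\operatorname{tr}h)\,g$ for some $\lambda$. Therefore
$$\lambda(\dim V)^2=\langle Lg,g\rangle=S_{apap}=\tfrac12|R|^2,$$
$$\lambda\dim V=\operatorname{tr}\mathring R^2+\operatorname{tr}\mathring S=\tfrac34|R|^2-\tfrac14|R|^2=\tfrac12|R|^2 .$$
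It follows that $\lambda=0$ and $R=0$. Then every symmetric matrix is compatible, a contradiction.

So $\Psi\ne0$. By Proposition 4.1, $\Psi=\omega\,g$ with $\omega\ne0$. The identity $\Psi\theta=0$ says that $\omega\theta^a=0$ for all $a$, which forces $\dim V=4$. Now $|W^+|=|W^-|$ by $(\ast)$. Finally,
$$-8\omega=R^3(\theta,\theta,\theta,\theta)=4\big(\operatorname{tr}(W^+)^3-\operatorname{tr}(W^-)^3\big)\,\mathrm{vol}=12\,(\det W^+-\det W^-)\,\mathrm{vol}, \tag{5.1}$$
so the two determinants differ. ∎

### 5.2 Proof of Theorem 1.1

Suppose that $R$ has the form (1.3). Then $\Omega=\Omega_0+\sum_\alpha\Omega_{W_\alpha}$, where $(\Omega_0)_{ij}=\kappa_{\alpha\beta}\theta^i\theta^j$ for $e_i\in V_\alpha$ and $e_j\in V_\beta$. We have $\Omega_0^2=0$, since each term contains the square of a $1$-form. The products of $\Omega_0$ with $\Omega_{W_\alpha}$ vanish by the Bianchi identity for $W_\alpha$. Products belonging to different summands are zero, and $\Omega_{W_\alpha}^2=0$ by $(\ast)$. Hence $\Omega^2=0$.

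Conversely, let $\Omega^2=0$. Among the orthogonal decompositions $V=\bigoplus V_\alpha$ for which $R$ preserves all $V_\alpha\wedge V_\beta$, choose one with the largest number of non-zero summands. Use a basis adapted to it. The projections $\pi_\alpha$ are compatible. Moreover,
$$\text{every compatible }h\text{ supported on }V_\alpha\text{ is a multiple of }\pi_\alpha. \tag{5.2}$$
Otherwise, adding a generic combination of the projections to $h$ and applying Lemma 2.2 would give a decomposition with more summands.

Grade forms by their degrees in the various summands. If $e_i\in V_\alpha$ and $e_j\in V_\beta$, then $\Omega_{ij}\in V_\alpha^*\wedge V_\beta^*$. So the contributions of different summands to an entry of $\Omega^2$ have different degrees, and
$$\Omega\,\pi_\alpha\,\Omega=0\qquad\text{for each }\alpha. \tag{5.3}$$

Fix $\alpha\ne\beta$. For $e_j,e_l\in V_\beta$, define a matrix $h^{jl}$ supported on $V_\alpha$ by $h^{jl}_{ik}=R_{ijkl}$. Since $R_{ikjl}=0$, the Bianchi identity shows that it is symmetric in $i,k$ and in $j,l$. For $e_i\in V_\alpha$ we have $\Omega_{ij}=h^{jl}_{ik}\theta^k\theta^l$. So (5.3) gives
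$$\sum_{e_l\in V_\beta}(\delta_mh^{jl})\,\theta^l=0\qquad\text{for all }m. \tag{5.4}$$
If $e_m\notin V_\beta$, the forms $\delta_mh^{jl}$ contain no factor from $V_\beta^*$, so each of them vanishes. If $e_m\in V_\beta$, then
$$\delta_mh^{jl}=-\sum_{e_p\in V_\beta}\theta^p\psi_{mpjl},\qquad \psi_{mpjl}=\langle h^{mp}\theta,h^{jl}\theta\rangle\in\Lambda^2V_\alpha^* .$$
Here $\psi$ is symmetric in $m,p$ and in $j,l$, and by (5.4) also in $p,l$. So it is totally symmetric. But it changes sign when its two pairs of indices are exchanged, so it vanishes.

Thus every $h^{jl}$ is compatible, and is a multiple of $\pi_\alpha$ by (5.2). The same holds with $\alpha$ and $\beta$ exchanged. Hence $R$ is scalar on $V_\alpha\wedge V_\beta$.

By (5.3), the restriction $R_\alpha$ of $R$ to $V_\alpha$ satisfies (1.1). A matrix on $V_\alpha$ that is compatible with $R_\alpha$ is also compatible with $R$, because $R$ is scalar on the spaces $V_\alpha\wedge V_\beta$ with $\beta\ne\alpha$. By (5.2), it is scalar on $V_\alpha$. So either $\dim V_\alpha=1$ or Proposition 5.1 applies to $R_\alpha$. ∎

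## 6 Diagonalisability and the variety of solutions

### 6.1 The diagonalisability criterion

For a tensor of the form (1.3), the operators $\mathrm{Id}$, $W_\alpha$ and $W_\alpha^2$ satisfy the Bianchi identity. As in (5.1), we obtain
$$R^3(\theta,\theta,\theta,\theta)=12\sum_{\dim V_\alpha=4}(\det W_\alpha^+-\det W_\alpha^-)\,\mathrm{vol}_{V_\alpha}. \tag{6.1}$$

*Proof of Theorem 1.2.* A diagonal tensor has the form (1.3) with one-dimensional summands only, so it satisfies both conditions. Conversely, if both conditions hold, take the decomposition in Theorem 1.1 with $\det W_\alpha^+\ne\det W_\alpha^-$. By (6.1), it has no four-dimensional summand. ∎

**Remark 6.1.** Neither condition can be dropped when $\dim V\ge4$. Consider Weyl tensors on a four-dimensional subspace, extended by zero. The one with $W^+=-W^-=\operatorname{diag}(2,-1,-1)$ satisfies only the first condition. The one with $W^+=\operatorname{diag}(1,-1,0)$ and $W^-=0$ satisfies only the second.

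### 6.2 Integrable Killing tensors

*Proof of Corollary 1.3.* Assume (1.1) and (1.2). Polarise (1.2) in $x$ and contract the four resulting slots in pairs:
$$0=\Omega_{ja}\mathrm{Ric}_{jk}\Omega_{ka}+\Omega_{ja}R_{jakb}\Omega_{kb}+\Omega_{ja}R_{jbka}\Omega_{kb}.$$
The first term vanishes by (1.1). The second is $R^3(\theta,\theta,\theta,\theta)$, and the third is half of the second by the Bianchi identity. So $R$ is diagonalisable by Theorem 1.2.

For diagonal $R$, condition (1.1) holds, and the left side of (1.2) is
$$-\sum_{a,j,k,b\ \text{distinct}}\kappa_{aj}\kappa_{jk}\kappa_{kb}\,x_ax_jx_kx_b\,\theta^j\theta^a\theta^k\theta^b .$$
There is one equation for each set of four indices. Collecting its terms gives a non-zero multiple of the stated determinant, as found for $n=3$ in [9, Section 3.3]. ∎

### 6.3 The irreducible components

*Proof of Theorem 1.4.* Let $\mathcal N_k$ be the Zariski closure of the set of tensors (1.3) with $k$ four-dimensional summands, and hence $n+1-3k$ summands in all. By Theorem 1.1, the solution set is the union of the $\mathcal N_k$.

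The equation $|W^+|=|W^-|$ defines an irreducible quadric of signature $(5,5)$ and dimension $9$. So $\mathcal N_k$ is the closure of a polynomial image of the product of $\mathrm{SO}(V)$, a vector space and $k$ such quadrics. It is therefore irreducible.

The Ricci tensor of (1.3) acts on $V_\alpha$ as the scalar $\sum_\beta\kappa_{\alpha\beta}\dim V_\beta-\kappa_{\alpha\alpha}$. For $n\ge2$ these are distinct linear functions of the constants. Hence a generic tensor (1.3) determines its decomposition. Counting the parameters of the decomposition, the constants $\kappa_{\alpha\beta}$ with $\alpha\ne\beta$, and the four-dimensional blocks, we get
$$\dim\mathcal N_k=\left(\binom{n+1}2-6k\right)+\binom{n+1-3k}2+10k .$$

On $\mathcal N_k$, the Ricci tensor has at most $n+1-3k$ distinct eigenvalues. By (6.1), the map $x\mapsto\iota_x\big(R^3(\theta,\theta,\theta,\theta)\big)$ has rank at most $4k$ there. Both conditions are Zariski closed, and both bounds are attained generically. One bound decreases with $k$ and the other increases, so no $\mathcal N_k$ contains another. Finally, the set of diagonalisable tensors is Zariski closed by Theorem 1.2, so it equals $\mathcal N_0$. ∎
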